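\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}

\title{The Classification of Pseudo-Planar Monomials\\ in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pseudo-planar functions are the counterpart in characteristic two of planar functions, and each of them defines a finite projective plane. Three families of pseudo-planar monomials on $\F_{2^n}$ are known. In 2013 Schmidt and Zhou conjectured that no other exponent occurs. In this paper, we prove their conjecture for every $n$, and we determine all admissible coefficients. It follows that the plane of a pseudo-planar monomial is always Desarguesian. The main step is the classification of the pseudo-planar monomials of degree $2^i+2^j$, a problem raised by Scherr and Zieve. We turn it into a problem about carries in binary addition and solve that problem completely, without computer search.
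\end{abstract}

\section{Introduction}\label{sec:intro}

A function $f$ on a finite field of odd order is \emph{planar} if $x\mapsto f(x+e)-f(x)$ is bijective for all $e\ne0$. Dembowski and Ostrom~\cite{DO} showed that such a function defines a projective plane. Monomials are an important source of examples. The functions $x^{p^k+1}$ give the commutative twisted field planes, and the monomials of Coulter and Matthews~\cite{CM} give planes which are not even translation planes. In odd characteristic, planar monomials have been classified only in special cases; see \cite{BB,BF}.

In characteristic two the definition has to be modified. Following Zhou~\cite{Z}, and with the terminology of Abdukhalikov~\cite{A}, we call $f:\F_{2^n}\to\F_{2^n}$ \emph{pseudo-planar} if
$$x\mapsto f(x+e)+f(x)+ex$$
is bijective for all $e\in\F_{2^n}^*$. These functions describe the $(2^n,2^n,2^n,1)$-relative difference sets in $\ZZ_4^n$. Besides projective planes, they yield $\ZZ_4$-linear codes~\cite{SZh}, mutually unbiased bases~\cite{A} and association schemes~\cite{HLZFG}.

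The known pseudo-planar monomials are due to Schmidt and Zhou~\cite{SZh} and to Scherr and Zieve~\cite{SZi}. They are shown in Table~\ref{tab:known}, where $\tr_k$ is the trace from $\F_{2^k}$ to $\F_2$. Schmidt and Zhou conjectured that the three exponents in the table are the only ones \cite[Conjecture 3.2]{SZh}.

\begin{table}[ht]
\begin{center}
\caption{Pseudo-planar monomials $cx^t$ on $\F_{2^n}$, $c\neq0$}\label{tab:known}
\smallskip
\begin{tabular}{ccc}
\hline
Exponent $t$ & Condition & Reference\\ \hline
$2^k$ & none & trivial\\
$2^k+1$ & $n=2k$, $\tr_k(c^{2^k+1})=0$ & \cite{SZh}, \cite[Proposition 3.2]{SZi}\\
$4^k(4^k+1)$ & $n=6k$, $c$ is a $(4^k-1)$-th power & \cite[Theorem 1.1]{SZi}\\
 & and not a $3(4^k-1)$-th power & \\ \hline
\end{tabular}
\end{center}
\end{table}

Several special cases of the conjecture have been settled. Schmidt and Zhou treated the case $\gcd(t-2,2^n-1)=1$. M\"uller and Zieve~\cite{MZ} proved it for $t\le 2^{n/4}$, and Bartoli and Schmidt~\cite{BS} extended their result to polynomials of degree at most $2^{n/4}$. Scherr and Zieve proved it for $t=2^j+1$, and they checked it by computer for $n\le14$, and for $n\le 50$ when $t=2^i+2^j$. They singled out the exponents $2^i+2^j$ as a problem in its own right and expected it to be difficult. They also asked whether further coefficients are possible in the third row of the table. Later work has mainly concerned quadratic polynomials over extensions of degree two, three and four \cite{HLZFG,LLQL,Q}.

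In this paper, we settle the conjecture and both of these questions.

\begin{theorem}\label{thm:main}
Let $1\le t\le 2^n-1$ and $c\in\F_{2^n}^*$. Then $cx^t$ is pseudo-planar on $\F_{2^n}$ if and only if it appears in Table~\ref{tab:known}.
\end{theorem}

Thus neither the twisted field monomials nor the Coulter--Matthews monomials have an analogue in characteristic two.

\begin{corollary}\label{cor:main}
The projective plane defined by a pseudo-planar monomial is Desarguesian.
\end{corollary}

A short lattice argument reduces the theorem to $t=2^i+2^j$, and most of the paper deals with that case. There, pseudo-planarity forces a certain determinant to be constant. The terms of this determinant are indexed by subsets of $\ZZ_n$, and the term indexed by $\{0\}$ must cancel against some other term. We find all subsets that can supply such a term. They occur in three infinite families and four sporadic cases. One family is the third row of Table~\ref{tab:known}, and the remaining cases are then excluded.

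The paper is arranged as follows. Section~\ref{sec:prelim} collects background. Section~\ref{sec:reduction} contains the reduction to $t=2^i+2^j$, and Section~\ref{sec:criteria} gives two criteria for these exponents. The combinatorial problem is solved in Section~\ref{sec:partners}. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We write $\F=\F_{2^n}$ and $\tr=\tr_n$. For integers $x\le y$, the symbol $[x,y)$ denotes the set $\{x,x+1,\ldots,y-1\}$.

\subsection{Galois rings and relative difference sets}

Let $R=GR(4,n)$ be the Galois ring of characteristic $4$ and order $4^n$, with trace $\Tr:R\to\ZZ_4$ and Teichm\"uller system $T$. Reduction modulo $2$ identifies $T$ with $\F$, and then $\Tr(2y)=2\,\tr(y)$ for $y\in T$. If $f$ is pseudo-planar, then $\{x+2\sqrt{f(x)}\mid x\in T\}$ is a relative difference set in $R$ with forbidden subgroup $2R$. In terms of characters this gives the following, where $\ii=\sqrt{-1}$.

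\begin{lemma}[{\cite[Section 2.1]{SZh}}]\label{lem:rds}
Let $f$ be pseudo-planar and $u\in R$. Then
$$\Big|\sum_{x\in T}\ii^{\Tr(u(x+2\sqrt{f(x)}))}\Big|^2=
\begin{cases}4^n&\text{if $u=0$,}\\ 0&\text{if $u\in 2R\setminus\{0\}$,}\\ 2^n&\text{if $u\notin 2R$.}\end{cases}$$
\end{lemma}

\subsection{Quadratic functions and presemifields}

Let $f$ have algebraic degree at most two, with $f(0)=0$. Then
$$x*y=xy+f(x+y)+f(x)+f(y)$$
is bilinear over $\F_2$, and $f$ is pseudo-planar exactly when $*$ has no zero divisors. In that case the plane of $f$ is the plane of the presemifield $(\F,+,*)$; see~\cite{Z}. The plane is Desarguesian if this presemifield is isotopic to a field.

We shall quote one case of Theorem~\ref{thm:main}.

\begin{lemma}[{\cite[Proposition 3.2]{SZi}}]\label{lem:odd}
Let $0<j<n$ and $c\in\F^*$. Then $cx^{2^j+1}$ is pseudo-planar if and only if $n=2j$ and $\tr_j(c^{2^j+1})=0$.
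\end{lemma}

\subsection{Jacobi sums}

If $\chi_1,\chi_2$ are multiplicative characters of $\F$ and $\chi_2$ is nontrivial, then \cite[Section 5.3]{LN}
\begin{equation}\label{eq:jacobi}
\Big|\sum_{w\ne0,1}\chi_1(w)\chi_2(1+w)\Big|\le 2^{n/2}.
\end{equation}

\section{Reduction to quadratic exponents}\label{sec:reduction}

In odd characteristic, Beierle and Beyne~\cite{BB} bounded the algebraic degree of planar functions by using the divisibility of character sums. We use the divisibility of the sums in Lemma~\ref{lem:rds}. The lattice $\Lambda_0$ below is the Barnes--Wall lattice in its description by Reed--Muller codes~\cite{F}, localized at the prime $1+\ii$. The vectors $v_a$ are familiar from the theory of $\ZZ_4$-Kerdock codes~\cite{CCKS}.

\begin{proposition}\label{prop:degree}
If $cx^t$ is pseudo-planar, where $c\ne0$ and $1\le t\le 2^n-1$, then $t$ has at most two nonzero binary digits.
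\end{proposition}

\begin{proof}
Put $f(x)=cx^t$ and $\pi=1+\ii$. Let $\OO$ be the localization of $\ZZ[\ii]$ at $\pi$; its residue field is $\F_2$. Choose $\F_2$-coordinates $x_1,\ldots,x_n$ on $\F$, regarded as functions $T\to\{0,1\}$, and put $x_S=\prod_{k\in S}x_k$. The $\OO$-module $\Lambda_0$ spanned by the $2^n$ functions $\pi^{|S|}x_S$ is closed under pointwise multiplication.

For $a\in T$ put $v_a(x)=\ii^{\Tr(a(x+2\sqrt{f(x)}))}$, and let $\Lambda$ be the $\OO$-span of these functions. For $v,w:T\to\QQ(\ii)$ define $\langle v,w\rangle=\pi^{-n}\sum_{x}v(x)\overline{w(x)}$. A Gaussian integer of norm $2^n$ is a unit times $\pi^n$. Hence Lemma~\ref{lem:rds} shows that, for every linear form $\ell:\F\to\F_2$,
\begin{equation}\label{eq:gram}
\langle(-1)^\ell v_a,v_{a'}\rangle\equiv
\begin{cases}1&\text{if $a\ne a'$,}\\0&\text{if $a=a'$}\end{cases}\pmod{\pi}.
\end{equation}
Take $\ell=0$. The Gram matrix of the $v_a$ has even order, and modulo $\pi$ it has zeros on the diagonal and ones elsewhere. So its square is the identity modulo $\pi$, and it is invertible over $\OO$. Therefore the $v_a$ are linearly independent, and
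$$\Lambda=\{w\mid \langle w,v_a\rangle\in\OO\text{ for all }a\in T\}.$$
Since $\pi x_k=\ii\,(1-(-1)^{x_k})/\pi$, it follows from \eqref{eq:gram} that $\pi x_k\Lambda\subseteq\Lambda$ for all $k$. As $v_0=1$, we get $\Lambda_0\subseteq\Lambda$.

The Gram matrix shows that $\det(v_a(x))_{a,x}$ has $\pi$-adic valuation $n2^{n-1}$. The matrix $(x_S(x))_{S,x}$ is unitriangular in a suitable ordering, so $\det(\pi^{|S|}x_S(x))_{S,x}$ has valuation $\sum_S|S|=n2^{n-1}$ as well. Hence $\Lambda=\Lambda_0$.

The same argument applies to the zero function, so $u_a(x)=\ii^{\Tr(ax)}$ also lies in $\Lambda_0$. Let $q_a(x)=\tr(a\sqrt{f(x)})\in\{0,1\}$. Then $2q_a=1-v_au_a^3\in\Lambda_0$. If we write $q_a=\sum_S c_Sx_S$ with integers $c_S$, then $\pi^{|S|}$ divides $2c_S$. Thus $c_S$ is even for $|S|\ge3$. So $f$ has algebraic degree at most two, and the algebraic degree of $cx^t$ is the number of nonzero binary digits of $t$.
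\end{proof}

\section{Two criteria for quadratic monomials}\label{sec:criteria}

From now on, $c\in\F^*$ and $t=2^i+2^j$ with $0\le i<j<n$, so that
$$x*y=xy+c\,(x^{2^i}y^{2^j}+x^{2^j}y^{2^i}).$$
Let $\alpha<\beta$ be the residues in $[0,n)$ of $i-1$ and $j-1$ modulo $n$, arranged in increasing order. Put
$$\delta=\beta-\alpha,\qquad \eps=n-\beta,\qquad g=\gcd(\delta,n),\qquad m=n/g,\qquad Q=2^g,$$
$$E=2^\alpha+2^\beta-1,\qquad d=\gcd(E,2^n-1),\qquad h=(2^n-1)/d.$$
Then $n=\alpha+\delta+\eps$, and $\eps=1$ if and only if $i=0$. We have $h>1$ because $0<E<2^n-1$.

Let $G$ be the subgroup of order $h$ in $\F^*$. Since $t-2\equiv2E\pmod{2^n-1}$, it is the group of $E$-th powers and also the group of $(t-2)$-th powers. Let $U$ be the group of $(Q-1)$-th powers in $\F^*$, that is, the elements of norm $1$ over $\F_Q$.

Our first criterion is a variant of \cite[Lemma 3.1]{SZi}.

\begin{lemma}\label{lem:w}
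The function $cx^t$ is pseudo-planar if and only if $c(w+w^{-1})\notin G$ for all $w\in U$.
\end{lemma}

\begin{proof}
Let $u,y\in\F^*$, and put $\sigma=2^\delta$, $v=u^{2^\alpha}$ and $w=v^{\sigma-1}$. The equation $(uy)*y=0$ reads
$$1=c\,y^{t-2}\,\frac{v^2+v^{2\sigma}}{u}=c\,y^{t-2}u^E(w+w^{-1}).$$
For a given $u$ it has a solution $y$ exactly when $c(w+w^{-1})\in G$. As $u$ runs over $\F^*$, the element $w$ runs over $U$.
\end{proof}

\begin{lemma}\label{lem:first}
Suppose that $cx^t$ is pseudo-planar and $\eps\ge2$. Then
\begin{equation}\label{eq:weil}
(d-1)(Q-1)2^{n/2}\ge 2^n-Q.
\end{equation}
Moreover $g\ge2$, $m\ge3$ and $\delta\ne\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:w} and $w+w^{-1}=(1+w)^2/w$, we have
$$\sum_{\chi^d=1}\ \sum_{\psi^{Q-1}=1}\chi(c)\sum_{w\ne0,1}(\psi\overline\chi)(w)\,\chi^2(1+w)=0,$$
where $\chi$ and $\psi$ are multiplicative characters. The terms with $\chi=1$ add up to $2^n-Q$. As $d$ is odd, \eqref{eq:jacobi} applies to the others, and \eqref{eq:weil} follows.

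Suppose $g=1$, so $U=\F^*$. If $\tr(cy)=0$ for some $y\in G$, then $w+w^{-1}=1/(cy)$ has a solution in $\F^*$, contrary to Lemma~\ref{lem:w}. So $\tr(cy)=1$ for all $y\in G$. This is impossible, since $|G|$ is odd and the elements of $G$ have sum zero.

Suppose $m=2$, so $\delta=g$ and $E=2^\alpha(Q+1)-1$. Then $d$ is prime to $Q+1$, and $d=\gcd(2^{\alpha+1}-1,Q-1)$ with $\alpha+1=g-\eps+1<g$. Hence $U\subseteq G$, so $cG$ contains some $\kappa\in\F_Q^*$. The group $G\cap\F_Q$ has order $(Q-1)/d>\sqrt Q$. It lies in no proper subfield, so it spans $\F_Q$ over $\F_2$. Choose $y$ in this group with $\tr_g(\kappa y)=1$. Then $X^2+X/(\kappa y)+1$ is irreducible over $\F_Q$, and its roots $w$ lie in $U$ and satisfy $c(w+w^{-1})\in G$. This is again a contradiction.

Finally suppose $\delta=\eps$. Then $\sigma=2^\delta$ satisfies $\sigma^2\equiv\sigma+1$ and $\sigma^m\equiv1$ modulo $d$. So $d$ divides the resultant of $X^2-X-1$ and $X^m-1$. Its absolute value is $L_m-1-(-1)^m$, where $L_m$ is the $m$-th Lucas number. This equals $4,5,11$ for $m=3,4,5$, and it is less than $2^m/3$ for $m\ge6$. On the other hand, since $Q\ge4$ and $m\ge3$, inequality \eqref{eq:weil} gives
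$$d\ge1+\frac{Q^{m/2}-Q^{1-m/2}}{Q-1}\ge 1+\frac{2^m-2^{2-m}}{3}.$$
As $d$ is odd, this is a contradiction for every $m\ge 3$.
\end{proof}

For the second criterion we identify $\ZZ_n$ with $[0,n)$, and we write $[K]=\sum_{k\in K}2^k$ for $K\subseteq\ZZ_n$.

\begin{definition}
A set $K\subseteq\ZZ_n$ is \emph{admissible} if $K\cap(K+\delta)=\emptyset$. A \emph{partner} is an admissible set $K\ne\{0\}$ with $[K]\equiv1\pmod h$.
\end{definition}

The next lemma comes from the determinant of the forms $\tr(z(x*y))$. The idea of working with these forms, and not with the maps $x\mapsto x*y$, is Qu's~\cite{Q}.

\begin{lemma}\label{lem:det}
Suppose that $cx^t$ is pseudo-planar and $m\ge3$. Then, for every integer $r$,
\begin{equation}\label{eq:fibre}
\sum_{K}c^{[K]}=0,
\end{equation}
where $K$ runs over the nonempty admissible sets with $[K]\equiv r\pmod h$. In particular, with $\gamma=c^h$,
\begin{equation}\label{eq:partners}
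\sum_{K\text{ a partner}}\gamma^{([K]-1)/h}=1,
\end{equation}
and so a partner exists.
\end{lemma}

\begin{proof}
For $z\in\F^*$ the form $\tr(z(x*y))$ is nondegenerate. It equals $\sum_{k,l\in\ZZ_n}M_{kl}x^{2^k}y^{2^l}$, where the nonzero entries of the symmetric matrix $M$ are
$$M_{ll}=z^{2^l},\qquad M_{k+i,\,k+j}=M_{k+j,\,k+i}=(cz)^{2^k}.$$
Its Gram matrix is congruent to $M$ by a Moore matrix, so $\det M\ne0$.

In the expansion of $\det M$, a permutation and its inverse give the same term. So only permutations equal to their own inverse contribute. These are the products of disjoint transpositions $(k+i,\,k+j)$ with $k$ in an admissible set $K$. Since $\prod_l z^{2^l}=1$, we obtain
$$\det M=\sum_{K\text{ admissible}}(c^2z^{2-t})^{[K]}.$$
The family of admissible sets is invariant under translation, so the right side equals its own square. Hence it is $1$, and $\sum_{K\ne\emptyset}(c^2y)^{[K]}=0$ for all $y\in G$. Multiplying by $y^{-r}$, summing over $G$ and taking square roots gives \eqref{eq:fibre}. The case $r=1$ is \eqref{eq:partners}.
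\end{proof}

\section{Classification of partners}\label{sec:partners}

This section is purely combinatorial. For even $r\ge2$ put
\begin{align*}
K_1&=\{r,r+2,\ldots,2r-2\}\cup\{2r+1,2r+3,\ldots,3r-1\},\\
K_2&=\{r+1,r+3,\ldots,2r-1\}\cup\{2r+2,2r+4,\ldots,3r-2\}.
\end{align*}
For $r=2$ these sets are $\{2,5\}$ and $\{3\}$.

\begin{proposition}\label{prop:partners}
Suppose that $g\ge2$, $m\ge3$, $\eps\ge2$ and $\delta\ne\eps$. If $K$ is a partner, then $(\alpha,\delta,\eps)$ and $K$ appear in Table~\ref{tab:partners}.
\end{proposition}

\begin{table}[ht]
\begin{center}
\caption{The possible partners}\label{tab:partners}
\smallskip
{\small
\begin{tabular}{clcl}
\hline
Row & $(\alpha,\delta,\eps)$ & $n$ & $K$\\ \hline
1 & $(r-1,r,r+1)$, $r$ even & $3r$ & $K_1$, $K_2$\\
2 & $(1,r-1,r)$, $r\ge5$ odd & $2r$ & $\{r\}$, $\{r-1,2r-1\}$\\
3 & $(3u+1,2u+1,3u+2)$, & $8u+4$ & $\{2u+1\}\cup[3u+2,4u+2)$\\
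  & \quad $u\ge1$ & & \quad${}\cup[6u+3,7u+4)$\\
4 & $(2,3,7)$ & $12$ & $\{3,8,10\}$\\
5 & $(3,2,7)$ & $12$ & $\{2,7,10\}$\\
6 & $(9,5,6)$ & $20$ & $\{7,8,11,14,15,17\}$\\
7 & $(9,8,5)$ & $22$ & $\{6,8,9,13,15,18\}$\\ \hline
\end{tabular}}
\end{center}
\end{table}

We keep the hypotheses of the proposition throughout the section. They imply $\delta\ge2$ and $|n-2\delta|\ge2$. They also show that $\delta$ is even when $(\alpha,\delta,\eps)=(1,\delta,\delta+1)$, so such a triple belongs to row~2, or to row~1 with $r=2$.

\subsection{The binary digits of a partner}

Fix a partner $K$. The \emph{children} of $l\in K$ are $l+\alpha$ and $l+\beta$ in $\ZZ_n$. They are \emph{siblings} of each other, and $l$ is their \emph{parent}. As $K$ is admissible, the set $H$ of all children has $2|K|$ elements, and each of them has a unique parent. The condition $h\mid[K]-1$ means $[K]E\equiv E$ modulo $2^n-1$, that is,
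\begin{equation}\label{eq:add}
[H]\equiv[K]+E\pmod{2^n-1}.
\end{equation}

Put $\rho=\min(\alpha,\min K)$ and $I=[0,\rho)$, so $I\cap K=\emptyset$. Let $e_2=\beta+\mu$ be the least integer $\ge\beta$ that is not in $K$. If $\rho<\alpha$, let $e_1=\alpha+\lambda$ be the least integer $\ge\alpha$ that is not in $K$. If $\rho=\alpha$, put $\lambda=0$ and leave $e_1$ undefined. Since $\alpha$ and $\beta$ are not both in $K$, we have $\lambda\mu=0$.

\begin{lemma}\label{lem:digits}
We have $\rho\ge1$, $e_2<n$, and $e_1<\beta$ when $e_1$ is defined. Moreover $H=(K\setminus Z)\cup J$, where $Z\subseteq K$ and $J\cap K=\emptyset$ are given by
$$
\begin{array}{lll}
Z=[\beta,e_2), & J=I\cup\{e_2\} &\text{if $\rho=\alpha$,}\\[2pt]
Z=\{\rho\}\cup[\alpha,e_1)\cup[\beta,e_2),\quad & J=I\cup\{e_1,e_2\}\quad &\text{if $\rho<\alpha$.}
\end{array}
$$
\end{lemma}

\begin{proof}
The binary digits of $E$ are at the positions $[0,\alpha)\cup\{\beta\}$. Perform the addition \eqref{eq:add} in binary, with a carry from position $n-1$ going to position $0$. If there are $C$ carries, then $|K|+\alpha+1=|H|+C$, so
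$$|K|+C=\alpha+1.$$
A carry into position $0$ would run through $[0,\alpha)$ and give $C\ge\alpha+1$. Hence there is none, and $e_2<n$. If $\alpha=0$, then $K=\{l\}$ and $C=0$, so $\{l,l+\beta\}=\{l,\beta\}$ and $l=0$. If $\alpha>0$ and $0\in K$, then $C\ge\alpha$ and $K=\{0\}$. Both cases are excluded, so $\rho\ge1$.

If $\rho<\alpha$, then a carry starts at $\rho$ and leaves the digits of $K$ in $[\rho+1,\alpha)$ unchanged. It then clears the run $[\alpha,e_1)$, where $e_1\le\beta$ by admissibility. Suppose $e_1=\beta$. Then $\beta,\beta+1\notin K$, and the carry stops at $\beta+1\in H$. So $C=\beta+1-\rho$ and $|K|=\rho-\delta$. As $|K|\ge\delta+1$, both possible parents $1$ and $\delta+1$ of $\beta+1$ lie in $I$, a contradiction. Hence $e_1<\beta$ and the carry stops at $e_1$. Finally, in both cases the digit $\beta$ of $E$ clears the run $[\beta,e_2)$ and sets the digit $e_2$.
\end{proof}

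We call the elements of $Z$ \emph{roots}; they are the elements of $K$ that are not in $H$. Counting $H$ gives $|J|=|K|+|Z|\ge2|Z|$. This implies $\lambda,\mu<\rho$, unless $\rho=\alpha=\mu=1$. In the exceptional case $K=\{\beta\}$ and $H=\{0,\beta+1\}$, so $n=2\beta$ and we are in row~1 or~2. From now on we assume
$$\lambda,\mu<\rho.$$

\subsection{A directed graph on $J$}

Split $J$ into two \emph{types}. An element $x$ lies in $A$ if its parent is $x-\alpha$, and then its sibling is $x+\delta$. It lies in $B$ if its parent is $x-\beta\equiv x+\eps$, and then its sibling is $x-\delta$. Thus $K=(A-\alpha)\cup(B-\beta)$, and the types determine $K$. Since no parent lies in $I$, we have
\begin{equation}\label{eq:types}
e_2\in A,\qquad e_1\in B,\qquad B\cap I\subseteq[\rho-\eps,\rho),\qquad \rho\le\delta+\eps.
\end{equation}
The last inequality holds because the parent of $0$ is $\eps$ or $\delta+\eps$.

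Two siblings differ by $\delta$, so they are not both in $K$. Hence every element of $K$ has at least one child in $J$. Two siblings that are both in $J$ are called \emph{twins}. From $|J|=|K|+|Z|$ we get:
\begin{equation}\label{eq:twins}
\text{the number of pairs of twins is $|Z|$.}
\end{equation}

For $x,y\in J$, write $x\to y$ if the sibling of $x$ is the parent of $y$. We call $x$ the \emph{predecessor} of $y$, and $y$ a \emph{successor} of $x$. Put
$$a=\alpha-\delta,\qquad b=\delta-\eps.$$

\begin{lemma}\label{lem:arrows}
\begin{enumerate}
\item A twin has no successor. Any other element of $J$ has either one successor, or two successors which are twins. An element of $J$ has no predecessor if its parent is a root, and exactly one otherwise.
\item If $x\to y$, then $y-x$ is given modulo $n$ by the types of $x$ and $y$:
$$A\to A:\ -\eps,\qquad A\to B:\ b,\qquad B\to A:\ a,\qquad B\to B:\ \alpha.$$
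If $x,y\in I$, then these differences hold in $\ZZ$, and $B\to B$ does not occur.
\item Modulo $n$, the element $e_2$ has parent $\delta+\mu$ and sibling $b+\mu$. Its predecessor can only be $\mu\in A$ or $2\delta+\mu\in B$.
\item Modulo $n$, the element $e_1$ has parent $\alpha+\eps+\lambda$ and sibling $a+\lambda$. Its predecessor can only be $\lambda\in B$ or $a+\eps+\lambda\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in J$ is not a twin, then its sibling lies in $K\setminus Z$ and so has a child in $J$. Conversely, an element of $K\setminus Z$ lies in $H$ and its sibling lies in $J$. This proves the first assertion. The congruences follow from the definitions. For $x,y\in I$ we have $|y-x|<\rho\le\min(\alpha,\delta+\eps)$. This excludes $y-x\equiv\alpha$, and in the other three cases it excludes every other representative modulo $n$.
\end{proof}

We use this lemma constantly, and mostly without reference. An arrow is \emph{inner} if both of its ends lie in $I$.

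\subsection{The three cases}

\begin{lemma}\label{lem:case1}
If $\rho=\alpha$, then we are in row 1, 2 or 4.
\end{lemma}

\begin{proof}
The parent $\delta+\mu$ of $e_2$ is at least $\alpha$. If $\delta<\alpha$, then $2\delta+\mu\in[\beta,e_2)\subseteq K$, contrary to admissibility. So $\delta\ge\alpha$ and $a\le0$. There is no pair of twins inside $I$, so $\mu=|Z|\le1$. Note that if $b<0$, then $\eps>\rho$, so all inner arrows change the type and are strictly decreasing.

\emph{Case 1: $\mu=0$.} There are no roots and no twins, so the arrows define a permutation of $J$. The sibling $b$ of $e_2$ is not in $I$, so $b\ge\alpha$ or $b<0$. The successor of $e_2$ is congruent to $\alpha+b$ if it has type $A$, and to $b-\eps$ if it has type $B$.

Suppose $b\ge\alpha$. Then $\alpha+b\notin J$, so $e_2\to b-\eps\in B$. No inner arrow ends in $B$, so $B=\{b-\eps\}$. Inner arrows $A\to A$ are decreasing, so $J$ is a single cycle. We have $\alpha\ge2$, since $0\in B$ cannot be the predecessor of $e_2$, as $2\delta\not\equiv0$. The cycle is therefore
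$$e_2\to b-\eps\to\alpha-2\eps\to\alpha-3\eps\to\cdots\to\alpha-\alpha\eps\to e_2.$$
It follows that $\alpha-\alpha\eps=0$, contrary to $\eps\ge2$.

Suppose $b<0$. Then the permutation is $e_2\to\alpha-1\to\alpha-2\to\cdots\to0\to e_2$. The types alternate along $I$, and $0\in A$. Hence $a=-1$ if $\alpha\ge2$, and $b=-1$ if $\alpha\ge3$. If $\alpha$ is odd, then $\alpha-1\in A$, so $\alpha+b\equiv\alpha-1$ and $b=-1$. This gives row~1 with $K=K_1$, or row~2 with $K=\{r-1,2r-1\}$. If $\alpha$ is even, then $b-\eps\equiv\alpha-1$, so $\eps=2\delta+1$ and $b\ne-1$. Thus $\alpha=2$ and $\delta=3$, which is row~4.

\emph{Case 2: $\mu=1$.} Here $\alpha\ge2$ and $\beta$ is the only root. We have $\beta\notin H$. Also $\alpha\notin K$ by admissibility, so $\alpha\notin H$. Hence neither $\delta$ nor $-\delta$ is in $K$, and the sibling of $0$ lies in $J$. As $\alpha\le\delta<\beta$, this sibling is $-\delta\equiv\alpha+\eps$, and it equals $e_2$. So $b=-1$, and $0\in B$ is the twin of $e_2$.

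The only child of $\beta$ in $J$ is $2\beta$, which has type $B$. So $I$ is a single decreasing path $\alpha-1\to\cdots\to0$ with alternating types and with both ends in $B$. Thus $\alpha\ge3$ is odd and $a=-1$. This is row~1 with $K=K_2$.
\end{proof}

\begin{lemma}\label{lem:case2}
If $\delta\le\rho<\alpha$, then we are in row 3, 5 or 6.
\end{lemma}

\begin{proof}
The child $\beta+(\rho-\delta)$ of $\rho$ is not a root, so $\rho\ge\delta+\mu$. The parent $\delta+\mu$ of $e_2$ is not in $I$. Hence $\rho=\delta+\mu$ is the parent of $e_2$, and $a>\mu$. Since $\rho\notin H$, we have $\mu\in B$.

The pairs of twins inside $I$ are the pairs $\{x,x+\delta\}$ with $x\in A\cap[0,\mu)$. The element $e_1$ is a twin exactly when $a+\lambda<\rho$, and $e_2$ is a twin exactly when $\eps\le\rho$. By \eqref{eq:twins},
\begin{equation}\label{eq:count2}
1+\lambda+\mu=|A\cap[0,\mu)|+(\text{the number of twins among $e_1,e_2$}).
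\end{equation}

\emph{Case 1: $\eps>\rho$.} By \eqref{eq:count2} we have $\lambda=0$ and $[0,\mu)\subseteq A$, and $a\in A\cap I$ is the twin of $e_1=\alpha$. Thus $[\delta,\rho)\subseteq B$ and $\mu<a<\delta$. There is no inner arrow $A\to A$. The parent $\alpha+\eps$ of $e_1$ is larger than $e_2$, so it is not a root.

Suppose $\mu\ge1$. Then $0\in A$, so the predecessor of $e_1$ is $a+\eps$. This exceeds $\alpha$, so it equals $e_2$, and hence $b=-\rho$. The element $\mu\in B$ is not a twin, so $\mu\to\mu+a\in A\cap I$. Now $\mu+a$ is not a twin either. But it has no successor in $I$, because $\eps>\rho$ and $b=-\rho$. Nor can its successor be $e_1$, whose predecessor is $e_2$, or $e_2$, whose parent is a root. This is a contradiction.

So $\mu=0$ and $\rho=\delta$, and $0\in B$ is the predecessor of the twins $a$ and $e_1$. Put $\eta=\eps-\alpha=-(a+b)$. The successor $y$ of $e_2$ lies in $I$, and it is either $\delta-\eta\in A$ or $2\delta-\eta\in B$. Thus $\eta>0$. Two consecutive inner arrows decrease an element by $\eta$, so there is no cycle in $I$. Hence $I$ is a single path $y\to\cdots\to0\to a$ with alternating types. Reading it backwards, we find
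$$B\cap I=\{0,\eta,\ldots,(u-1)\eta\},\qquad A\cap I=\{a,a+\eta,\ldots,a+(v-1)\eta\},$$
where $u\ge1$, $v\in\{u,u+1\}$ and $u+v=\delta$.

If $v=u+1$, then $y=a+u\eta=\delta-\eta$, so $a+(u+1)\eta=2u+1$. Hence $\eta=1$ and $a=u$, which is row~3. If $v=u$, then $y=(u-1)\eta=2\delta-\eta$, so $\eta=4$. From $4(u-1)<2u$ we get $u=1$, $\delta=2$ and $a=1$, which is row~5.

\emph{Case 2: $\eps\le\rho$.} Now $\rho-\eps\in B$ is the twin of $e_2$. Since $\mu\in B$, \eqref{eq:types} gives $\eps\ge\delta$. As $\eps\ne\delta$, we have $1\le\eps-\delta\le\mu$, and so $\lambda=0$. The parent $\beta+(\eps-\delta)$ of $e_1$ is not $e_2$, so $\eps-\delta<\mu$ and $\mu\ge2$. If $\eps-\delta+1<\mu$, then $\alpha+\eps+1$ is a root. Its child $\alpha+1$ is not in $J$, so it lies in $K$, which is impossible because $\beta+1\in K$. Therefore $\eps=\delta+\mu-1=\rho-1$. Thus $1\in B$ and $0\in A$.

By \eqref{eq:count2}, we have $[0,\mu)\setminus\{1\}\subseteq A$, and $a\in A\cap I$ is the twin of $e_1$. As $e_1$ and $e_2$ are both twins, every arrow starts in $I$. The parent $\delta+\eps$ of $0$ lies strictly between $\rho$ and $\beta$, so it is not a root. The predecessor of $0$ must be $\eps\in A$. Then $\mu-1=\eps-\delta$ is not in $A$, so $\mu=2$. Hence $b=-1$ and $\rho=\delta+2$, and the roots are $\rho$, $\beta$ and $\beta+1$. Their children in $I$ are $1\in B$ for $\rho$, the element $a\in A$ for $\beta+1$, and $a-1\in A$ or $\alpha-1$ for $\beta$. Since $\alpha-1\ge\rho$, the last of these is not in $I$.

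The element $\mu=2\in B$ therefore has a predecessor, namely $3\in A$. So $3$ is not a twin, and $a\ge4$. Then $3$ has no predecessor, so $3=a-1$. Thus $a=4$ and $n=3\delta+5$. Since $g\ge2$, we get $5\mid\delta$.

Suppose $\delta\ge10$. Then $7\in I$ has a predecessor. If $7\in A$, this predecessor is $3\in B$, which is false. If $7\in B$, it is $8\in A$, whose own predecessor is $4\in B$, which is also false. Hence $\delta=5$, $A\cap I=\{0,3,4,6\}$ and $B\cap I=\{1,2,5\}$. This is row~6.
\end{proof}

\begin{lemma}\label{lem:case3}
If $\rho<\min(\alpha,\delta)$, then we are in row 7.
\end{lemma}

\begin{proof}
The child $\rho+\alpha$ of the root $\rho$ lies strictly between $e_1$ and $\beta$, so it is not in $J$. Hence the other child $\rho+\beta$ is in $J$, and it is not $e_2$ because $\mu<\rho$. So $\eps\le\rho$, and $\rho-\eps\in B\cap I$ is not a twin. Also $b>\rho-\eps\ge0$.

There is no pair of twins inside $I$, so $\lambda+\mu\le1$ by \eqref{eq:twins}. The elements $e_1$ and $e_2$ are not siblings, since $|n-2\delta|\ge2$. Therefore
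\begin{equation}\label{eq:count3}
1+\lambda+\mu=\text{the number of twins among $e_1,e_2$.}
\end{equation}
Here $e_1$ is a twin exactly when $0\le a+\lambda<\rho$, and $e_2$ is a twin exactly when $b+\mu<\rho$. Put $s=n-2\delta=a+\eps=\alpha-b$. One of $e_1,e_2$ is a twin, so $s>0$, and hence $s\ge2$. In particular, $2\delta+\mu$ lies in $[\rho,n)$.

\emph{Case 1: only $e_1$ is a twin.} Then $\lambda=\mu=0$, $b\ge\rho$ and $a\in A\cap I$, and $\rho$ is the only root. There is no inner arrow $A\to B$. The predecessor of $e_2$ must be $0\in A$. Hence $a\ge1$, and the predecessor of $e_1$ is $s\in A$. We have $s\in I$, because $s=e_2$ would mean $\eps=2\delta$.

Consequently every $x\in B\cap I$ has successor $x+a\in A\cap I$, and every $x\in A\cap I$ other than $0$ and $a$ has successor $x-\eps\in A\cap I$. The first fact, applied to $\rho-\eps$, gives $a<\eps$. The second gives $A\cap[0,\eps)=\{0,a\}$. Since $a<\rho-\eps$, \eqref{eq:types} shows that $[0,a+1)\subseteq A$, so $a=1$. Thus every element of $A\cap I$ is congruent to $0$ or $1$ modulo $\eps$.

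As $\alpha+b\notin J$, the successor of $e_2$ is $b-\eps\in B\cap I$. So $B\cap I$ consists of the two distinct elements $\rho-\eps$ and $b-\eps$. An element of $A\cap[\rho-\eps,\rho)$ has its predecessor in $B\cap I$. Therefore the interval $[\rho-\eps,\rho)$ has exactly four elements, of types $B,A,B,A$ in this order. So $\eps=4$, and two elements of $A\cap I$ differ by $2$. This contradicts the previous paragraph.

\emph{Case 2: only $e_2$ is a twin.} Then $\lambda=\mu=0$ and $b\in B\cap I$, and $\rho$ is the only root. We have $a\ge\rho$ or $a<0$. The predecessor of $e_2$ is $0\in A$ or $2\delta=e_1$. The predecessor of $e_1$ is $0\in B$ or $s\in A\cap I$.

Suppose $a\ge\rho$. Then $s\notin I$, so $0\in B$, $\rho=\eps$ and $\alpha=2\delta$. No arrow ends in $A\cap I$, so this set is empty, and there are no inner arrows. Hence $I=\{0,b\}$. This gives $(\alpha,\delta,\eps)=(6,3,2)$ and $g=1$, which is excluded.

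Suppose $a<0$. Then $0\in A$ is the predecessor of $e_2$, and $s\in A$ is the predecessor of $e_1$. We have $\alpha<2\alpha<\beta$, and $\alpha+a>0$ because $\delta=b+\eps<2\alpha$. So the successor of $e_1$ is $\alpha+a\in A\cap I$. As $\rho<\alpha$, we get $a\le-2$, that is, $s<\eps-1$.

Any $x\in A\cap[1,\eps)$ other than $s$ has successor $x+b\in I$, so $x<\rho-b\le s-1$. Hence $s-1$ and $\eps-1$ both lie in $B$. If $\eps-1$ were not a twin, its successor would be $\eps-1+a=s-1\in A$. So $\eps-1=b$. Then $s-1<b$ has no predecessor, so $s-1=\rho-\eps$. This gives $\rho=s+b=\alpha$, a contradiction.

\emph{Case 3: both $e_1$ and $e_2$ are twins.} Then $\lambda+\mu=1$, and their twins are $a+\lambda\in A\cap I$ and $b+\mu\in B\cap I$. Every arrow starts in $I$, and every element of $I$ that is not a twin has a successor in $I$. In particular $\rho-\eps\to\rho-\eps+a$, so $a\ne0$ and $a<\eps$. If $a=-1$, then $\lambda=1$ and $e_1=\delta$, which is impossible since $\delta\in K$ is the parent of $e_2$. Thus $1\le a<\eps$.

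Suppose $\mu=1$, so the roots are $\rho$ and $\beta$. Then $\delta\notin K$ because $\beta\notin H$, and $\delta\notin J$ because $\rho<\delta<\alpha$. Hence $0\in B$ and $\rho=\eps$. The predecessor of $e_2$ is $1\in A$. So $1$ is not a twin, and $a\ge2$. Then $1$ has no predecessor, so it is the child $\beta+\alpha\equiv a+b$ of the root $\beta$. But $a+b\ge3$, a contradiction.

Suppose $\lambda=1$, so the roots are $\rho$ and $\alpha$. Since $\alpha\notin H$, we have $a\in B$ and $-\delta\notin K$. Also $-\delta\equiv\alpha+\eps\notin J$, since $\eps\ne1,\delta$. Hence $0\in A$ and $\rho>\eps$. By \eqref{eq:types}, $a\ge\rho-\eps$, so $a+\eps+1\notin I$. The predecessor of $e_1$ is therefore $1\in B$, and so $\rho=\eps+1$ and $b\ge2$. The child $2\alpha$ of the root $\alpha$ is not in $J$, as $1\le a<\eps$. So its other child $a+b$ lies in $B\cap I$. We conclude:
\begin{itemize}
\item every nonzero element of $A\cap I$ is $x+a$, where $x\in B\cap I$ is not a twin and $x\ge1$;
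\item every element of $B\cap I$ other than $1$ and $a+b$ is $x+b$, where $x\in A\cap I$ is not a twin.
\end{itemize}
The twins in $I$ are $a+1\in A$ and $b\in B$. By the two statements above, every element of $[2,a+1)$ equals $b$. So $a=b=2$ or $a=1$.

If $a=b=2$, then $4\in B$ and $4\to6$, so $5\in I$. But $3\in A$ is a twin, so neither type is possible for $5$. Hence $a=1$, and $2\in A$ is a twin. Then $b\ge3$, and $3\in I$ cannot have type $A$. So $3\in B$, which forces $b=3$. Now $4\in B$ and $5\in A$, and neither type is possible for $6$. Thus $\rho=6$ and $(\alpha,\delta,\eps)=(9,8,5)$, with $A\cap I=\{0,2,5\}$. This is row~7.
\end{proof}

Lemmas~\ref{lem:case1}, \ref{lem:case2} and \ref{lem:case3} prove Proposition~\ref{prop:partners}.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
Let $cx^t$ be pseudo-planar, with $t$ not a power of $2$. By Proposition~\ref{prop:degree}, we have $t=2^i+2^j$ with $0\le i<j<n$. If $i=0$, then Lemma~\ref{lem:odd} applies. Otherwise $\eps\ge2$. By Lemmas~\ref{lem:first} and~\ref{lem:det} and Proposition~\ref{prop:partners}, we are then in one of the rows of Table~\ref{tab:partners}. Recall that $\gamma=c^h$ satisfies $\gamma^d=1$.

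\emph{Row 1.} Put $q=2^r=4^k$. Then $n=6k$, $t=q^2+q$, $d=3(q-1)$ and $h=(q^2+q+1)/3$. The sets $K_1$ and $K_2$ are admissible, and
$$[K_1]=\frac{(2q^2+q)(q-1)}3=1+(2q-3)h,\qquad [K_2]=\frac{q^3-2q^2-2q}{3}=1+(q-3)h.$$
So both are partners, and \eqref{eq:partners} reads $\gamma^{2q-3}+\gamma^{q-3}=1$. Put $\xi=\gamma^{q-1}$, so $\xi^3=1$. The equation becomes $(\xi\gamma)^2+\xi\gamma+1=0$. Hence $\gamma\in\F_4$, so $\xi=1$ and $\gamma$ has order $3$. Thus $c^{3h}=1$ and $c^h\ne1$, which is the condition in the third row of Table~\ref{tab:known}.

\emph{Row 2.} Here $n=2r$ with $r\ge5$ odd, $\delta=r-1$ and $h=2^r-1$. For $K\subseteq\ZZ_n$, let $K'$ and $K''$ be the images in $\ZZ_r$ of its even and odd elements. Then $K$ is admissible exactly when neither image contains two consecutive residues. In that case the binary digits of $[K]$ modulo $h$ form the disjoint union of the symmetric difference of $K'$ and $K''$ with $(K'\cap K'')+1$. So the admissible sets with $[K]\equiv1\pmod h$ are
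$$\{0\},\qquad\{r\},\qquad\{r-1,2r-1\},$$
and those with $[K]\equiv3\pmod h$ are
$$\{0,1\},\qquad\{r,r+1\},\qquad\{1,r-1,2r-1\},\qquad\{r+1,r-1,2r-1\}.$$
Put $\bar c=c^{2^r}$ and $\nu=\sqrt{c\bar c}$. Then \eqref{eq:fibre} gives
$$c+\bar c+\nu=0,\qquad c^3+\bar c^{\,3}+\nu(c^2+\bar c^{\,2})=0.$$
The first equation and $c\bar c=\nu^2$ imply $c^3+\bar c^{\,3}=0$. The second then says $\nu^3=0$, a contradiction.

\emph{Rows 3--6.} In these rows there is only one possible partner $K$, so $\gamma^{\kappa}=1$ with $\kappa=([K]-1)/h$. We claim that $\gcd(\kappa,d)=1$. In rows 4, 5 and 6, the triple $(d,h,\kappa)$ is
$$(35,117,11),\qquad(39,105,11),\qquad(155,6765,27),$$
respectively. In row 3 we have $Q=2^{2u+1}$. Put $s=2^{u+1}$, so that $s^2=2Q$ and
$$2^n-1=(Q+1)(Q-1)(Q-s+1)(Q+s+1).$$
Modulo these four factors, $E=sQ(Q+1)/2-1$ is congruent to $-1$, $s-1$, $-2$ and $0$, respectively. Since $\gcd(s-1,Q-1)=1$, we get $d=Q+s+1$. Moreover
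$$[K]-1=(s-1)Q^3+Q^2-sQ+Q-1=(Q^2-1)(Q-s+1)(s+1).$$
So $\kappa=s+1$, which is prime to $d$.

The claim shows that $\gamma=1$, that is, $c\in G$. In all four rows, $3$ divides $|U|=(2^n-1)/(Q-1)$. So $U$ contains an element $\omega$ of order $3$. Then $c(\omega+\omega^{-1})=c\in G$, contrary to Lemma~\ref{lem:w}.

\emph{Row 7.} Here $n=22$, $Q=4$ and $d=69$, which violates \eqref{eq:weil}.
\end{proof}

The converse is known \cite{SZh,SZi}, and the equivalence problem for the known families was studied by Qu~\cite{Q}. We include a short argument that also identifies the planes.

\begin{proof}[Proof of sufficiency and of Corollary~\ref{cor:main}]
If $t$ is a power of $2$, then $x*y=xy$. The functions in the second row of Table~\ref{tab:known} are pseudo-planar by Lemma~\ref{lem:odd}. Their product $*$ is bilinear over $\F_{2^k}$, and a two-dimensional presemifield over a finite field is isotopic to a field.

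In the third row put $q=4^k$. The element $c^h$ has order $3$, and $h\equiv1\pmod3$. So $c\in\omega G$ for some $\omega\in\F_q$ of order $3$. Rescaling $x$ and $y$ by the same factor changes $c$ by an arbitrary element of $G$, so up to isotopy we may take $c=\omega$. Define
$$\ell_1(x)=\omega x+x^q+x^{q^2},\qquad \ell_2(x)=\omega^2x+x^q+x^{q^2}.$$
Each of these maps is the trace to $\F_q$ plus a nonzero $\F_q$-multiple of $x$. So its kernel lies in $\F_q$, and is therefore trivial. Expanding both sides shows that
$$\ell_2(x*y)=\ell_1(x)\,\ell_1(y).$$
Thus $*$ has no zero divisors and is isotopic to the multiplication of $\F$.
\end{proof}

\begin{remark}
Rows 4--7 of Table~\ref{tab:partners} lie within the range $n\le50$ of the computer search in \cite{SZi}. Our conclusions agree with that search, but the proof does not use it.
\end{remark}

\section{Concluding remarks}\label{sec:concluding}

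In this paper, all pseudo-planar monomials on $\F_{2^n}$ are determined. They are the three known families, as Schmidt and Zhou conjectured, and all of them define Desarguesian planes.

We close with two problems that remain open.

\begin{enumerate}
\item Hu, Li, Zhang, Feng and Ge~\cite{HLZFG} asked whether a pseudo-planar binomial with two quadratic terms can exist when $3\nmid n$. The expansion in Lemma~\ref{lem:det} extends to binomials, with two kinds of transpositions. However, two siblings may then both be parents, so the analysis of Section~\ref{sec:partners} does not carry over directly.
\item The known non-Desarguesian planes of pseudo-planar functions come from Kantor's commutative semifields~\cite{K}, and these require $n$ to have an odd prime divisor. By Corollary~\ref{cor:main}, monomials give no further examples. Is there a pseudo-planar function with a non-Desarguesian plane when $n$ is a power of $2$?
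\end{enumerate}

\end{document}
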